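\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbf s}
\newcommand{\uu}{\mathbf u}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\LCF}{\mathbb{CF}}
\newcommand{\LHF}{\mathbb{HF}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Knot lattice homology of rational graphs]
{Knot lattice homology of rational graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozsv\'ath, Stipsicz and Szab\'o proved that the knot lattice complex and
the knot Floer complex are filtered chain homotopy equivalent when every
component of the background plumbing graph is rational. We give a short
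proof. When the knot is represented by a leaf, we compute the homology of
each filtration level in both theories and find the same closed formula.
The two complexes then become projective resolutions of one module. The
general case follows by taking connected sums.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Gamma_{v_0}$ be a tree or forest in which every vertex except $v_0$
carries an integer framing, and assume that $G=\Gamma_{v_0}-v_0$ is negative
definite. Plumbing along $G$ gives a 4-manifold $X_G$ bounded by a rational
homology sphere $Y_G$, and the unframed vertex gives a knot
$K_{v_0}\subset Y_G$. We orient this knot so that it links its neighbours
positively in the surgery diagram. Two filtered complexes over $\F[U]$,
where $\F=\Z/2\Z$, are attached to these data. One is the knot Floer complex
$(\CF^-(Y_G),A)$ of \cite{OSzknot,Ras,OSzrat}, which counts holomorphic
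disks. The other is N\'emethi's combinatorial lattice complex \cite{Nlattice}
with the filtration of \cite{OSSknots}, written $(\LCF^-(G),A)$.

Let $L=H_2(X_G;\Z)$ be the lattice with basis the vertices of $G$. Using the
intersection form we regard $H^2(X_G;\Z)$ as a subgroup of $L\otimes\Q$. The
canonical class $\kappa$ is defined by $\kappa\cdot v=-v^2-2$ for all
vertices $v$, and we put $\chi(x)=-\frac12(\kappa\cdot x+x^2)$. We write
$x>0$ if $x\in L$ is nonzero and has nonnegative coordinates.

\begin{defn}\label{def:rational}
The negative definite forest $G$ is \emph{rational} if $\chi(x)\ge1$ for
all $x>0$.
\end{defn}

For a tree this is Artin's criterion, and by \cite{Artin} it is equivalent
to the condition $\chi(Z)=1$ on the fundamental cycle $Z$ which is used in
\cite{OSS}. Plainly a forest is rational if and only if all its components
are, and deleting a vertex preserves rationality. Our purpose is to reprove
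the main theorem of \cite{OSS}.

\begin{thm}[{\cite[Theorem 1.2]{OSS}}]\label{thm:main}
Let $\Gamma_{v_0}$ be a tree or forest such that $G=\Gamma_{v_0}-v_0$ is
negative definite with rational components. For every spin$^c$ structure
$\s$ on $Y_G$ there is a filtered chain homotopy equivalence
\[
(\LCF^-(G,\s),A)\simeq(\CF^-(Y_G,\s),A)
\]
over $\F[U]$ which preserves the Maslov grading. Inverting $U$ gives an
equivalence of the doubly filtered complexes $\LCF^\infty(G,\s)$ and
$\CF^\infty(Y_G,\s)$.
\end{thm}

The proof in \cite{OSS} reduces to the case where $v_0$ is a leaf and then
compares the two theories indirectly. Each filtration level carries two
exponents. Their minimum is extracted from a mapping cone formula in each
theory (completed, on the Floer side) together with N\'emethi's theorem on
almost rational graphs. Their difference is extracted from the gradings in
the two cones. A classification of staircase complexes finishes the
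argument. A second proof is contained in the much more general work of
Borodzik, Liu and Zemke \cite{BLZ} on plumbed links. Like Zemke's
identification of lattice and Heegaard Floer homology \cite{Zemke}, it rests
on the link surgery formula and on $A_\infty$-module techniques.

We keep the reduction to a leaf, but then compute directly. In both theories
the homology of each filtration level is $\F[U]$, generated in the degree
given by \eqref{eq:mu}. On the lattice side this follows by cutting along
one hyperplane. On the Floer side it follows by blowing up and using the
inequality $y(y+1)\ge 2\max\{0,y\}$ for integers $y$. Hilbert's syzygy
theorem then replaces the classification of complexes. From Floer and
lattice theory we quote three results: the large surgery formula, the
connected sum formula, and N\'emethi's computation for rational graphs
(which involves no knots). Mapping cones, completions and almost rational
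graphs do not occur.

Several ingredients have antecedents. The graph $G'$ of
Section~\ref{sec:compare} appears in \cite[Lemma 3.6]{OSS}, and its
description by blow-ups in \cite{GN}. There it serves to show that large
surgeries are $L$-spaces, while here it also supplies their correction
terms. Reading knot invariants from characteristic vectors in this way is
close in spirit to Greene's argument in \cite{Greene}. Level sets in the
cubical lattice come from \cite{Nlattice}, and were developed for knots by
Niemi-Colvin \cite{NC}. The statement of Proposition~\ref{prop:algebra} is
essentially known from \cite{OSzlens} and \cite[Proposition 4.8]{OSS}.
Viewing such complexes as resolutions is an idea we take from \cite{BLZ}
(see also \cite[Proposition 3.11]{HSZ}), and our splitting argument is the
one familiar from the universal coefficient theorem.

\section{Heegaard Floer homology}
\label{sec:hf}

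By a \emph{filtered complex} we mean the following. It is a free complex $C$
over $\F[U]$ with a $\Q$-valued Maslov grading, in which $\partial$ and $U$
have degrees $-1$ and $-2$. It comes with a homogeneous basis and a function
$A$ from this basis to a coset of $\Z$ in $\Q$, the \emph{Alexander coset}.
For each $i$ in this coset,
\[
A_i=\operatorname{span}_\F\{\,U^tb \mid b\text{ a basis element},\ t\ge0,\
A(b)-t\le i\,\}
\]
is required to be a subcomplex. We write $\F[U]_{(d)}$ for the free module
on one generator of degree $d$.

An oriented knot $K$ in a rational homology sphere $Y$ makes each
$\CF^-(Y,\s)$ a filtered complex of finite rank \cite{OSzrat}, whose levels
we call $A_i(\s)$. As in \cite{OSS}, the Alexander grading is the
symmetrized one and $\HF^-(S^3)=\F[U]_{(0)}$.

Let $Y'$ be a rational homology sphere obtained by integral surgery on $K$.
Turning the trace of the surgery around gives a cobordism $W$ from $Y'$ to
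$Y$. It consists of one 2-handle, whose cocore $D$ has boundary $K$. We view
$D$ as a class in $H_2(W,\partial W;\Q)\cong H_2(W;\Q)$. Then $-D^2$ is the
surgery coefficient, measured against a rational Seifert surface. For a
spin$^c$ structure $\uu$ on $W$ put
\[
i(\uu)=-\tfrac12\bigl(c_1(\uu)\cdot D+D^2\bigr).
\]

\begin{thm}[Large surgery formula]\label{thm:large}
The number $i(\uu)$ lies in the Alexander coset of $\uu|_Y$. Fix $\s$ and
$i$. If $-D^2$ is sufficiently large, and $\uu$ satisfies $\uu|_Y=\s$ and
$i(\uu)=i$, then there is an isomorphism of $\F[U]$-modules
\[
\HF^-(Y',\uu|_{Y'})\longrightarrow H_*(A_i(\s))
\]
which raises the Maslov grading by $\frac14(c_1(\uu)^2+1)$. \qed
\end{thm}

This is \cite[Theorem 4.1]{OSzrat}, extending \cite{OSzknot,Ras}; see
\cite[Section 5]{HL} for its formulation in terms of the symmetrized
Alexander grading. The degree shift is that of the cobordism map of
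$(W,\uu)$. (The sign of $D$ relative to $K$ is a matter of convention.
Changing it amounts to reversing $K$, which only relabels the summands
$\CF^-(Y,\s)$ by conjugation; see \cite[Section 3]{Raoux}.)

\subsection{The connected sum formula}\label{ss:sumhf}
The filtered complex of $(Y_1\#Y_2,K_1\#K_2)$ in the spin$^c$ structure
$\s_1\#\s_2$ is filtered chain homotopy equivalent to the tensor product
over $\F[U]$ of the complexes of the two summands. Both the Maslov and the
Alexander gradings add \cite[Theorem 5.1]{OSzrat}.

\section{Lattice homology}
\label{sec:lattice}

Suppose that $G$ has $n$ vertices, and divide $L\otimes\R=\R^n$ into unit
cubes with vertices in $L$. For a function $f\colon L\to\Q$ and a cube $Q$ of
any dimension, let $f(Q)$ be the minimum of $f$ on the vertices of $Q$. Let
$\{f\ge m\}$ denote the cubical complex formed by all $Q$ with $f(Q)\ge m$.
All homology groups have coefficients in $\F$, and a space is called
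\emph{acyclic} if it has the homology of a point.

Define $\omega\in H^2(X_G;\Z)$ by $\omega\cdot v=1$ for the neighbours $v$ of
$v_0$, and $\omega\cdot v=0$ for the other vertices of $G$. For a
characteristic vector $k$ and $x\in L$ put
\begin{gather*}
h_k(x)=\tfrac14\bigl((k+2x)^2+n\bigr),\qquad
h'_k(x)=h_k(x)+2\,\omega\cdot x,\\
a(k)=-\tfrac12(k\cdot\omega+\omega^2).
\end{gather*}
Both $h_k$ and $h'_k$ take values in $h_k(0)+2\Z$.

Let $\s$ be the spin$^c$ structure on $Y_G$ induced by $k$. The
characteristic vectors inducing $\s$ are the $k+2x$ with $x\in L$. Identify
the generator $[k+2x,E]$ of \cite{OSSknots}, where $E$ is a set of vertices,
with the cube $x+[0,1]^E$. Then $\LCF^-(G,\s)$ is the free $\F[U]$-module on
the cubes, with
\begin{equation}\label{eq:complex}
\begin{gathered}
\partial Q=\sum_{Q'}U^{(h_k(Q')-h_k(Q))/2}\,Q',\qquad
\gr(Q)=h_k(Q)+\dim Q,\\
A(Q)=a(k)+\tfrac12\bigl(h_k(Q)-h'_k(Q)\bigr),
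\end{gathered}
\end{equation}
where $Q'$ runs over the faces of $Q$ of codimension one. Another choice of
$k$ inducing $\s$ only translates the cubes. (In \cite[Section 3]{OSSknots}
the Alexander grading of $Q=[k,E]$ is written
$\frac12(\ell(\Sigma)+\Sigma^2)$. There $v_0$ has an auxiliary framing,
$\Sigma=v_0-\omega$, and $\ell$ extends $k$ by
$\ell(v_0)=-v_0^2+h_k(Q)-h'_k(Q)$. Since $\Sigma^2=v_0^2-\omega^2$, this is
the value above.) We call the filtration levels $A_i^L(\s)$.

The differential preserves the number $m=h_k(Q)-2t$ attached to $U^tQ$, and
$t\ge0$ means $h_k(Q)\ge m$. Hence $\LCF^-(G,\s)$ is a direct sum of cellular
chain complexes:
\begin{equation}\label{eq:levels}
\LCF^-(G,\s)=\bigoplus_{m\in h_k(0)+2\Z}C_*\bigl(\{h_k\ge m\}\bigr).
\end{equation}
A $q$-chain in the summand $m$ has Maslov grading $m+q$, and $U$ acts by the
inclusion of the summand $m$ into the summand $m-2$.

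\begin{thm}[N\'emethi \cite{Nar,Nlattice}]\label{thm:nemethi}
Let $G$ be a rational forest, and let the characteristic vector $k$ induce
$\s$. Then every complex $\{h_k\ge m\}$ is empty or acyclic, and
\[
\HF^-(Y_G,\s)\cong\LHF^-(G,\s)\cong\F[U]_{(\max h_k)}.
\]
\end{thm}

By \eqref{eq:levels}, the first assertion restates the usual one, that
$\LHF^-(G,\s)$ is a copy of $\F[U]$ carried by the $0$-dimensional cubes. The
theorem is normally stated for trees. It extends to forests because both
complexes take disjoint unions to tensor products.

Suppose now that $v_0$ has exactly one neighbour $w$. Then $\omega\cdot x$ is
the coordinate $x_w$ of $x$. The number which will appear in both theories is
\begin{equation}\label{eq:mu}
\mu(k)=\max_{x\in L}\,\min\{h_k(x),h'_k(x)\}
=\max_{x\in L}\,\bigl(h_k(x)-2\max\{0,-x_w\}\bigr).
\end{equation}
The maximum is attained because $G$ is negative definite.

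\begin{prop}\label{prop:lattice}
Suppose that $G$ is a rational tree and $v_0$ is a leaf attached to $w$. If
$k$ induces $\s$, then $H_*(A^L_{a(k)}(\s))\cong\F[U]_{(\mu(k))}$.
\end{prop}

\begin{proof}
By \eqref{eq:complex}, the inequality $A(Q)-t\le a(k)$ says that
$h'_k(Q)\ge m$, where $m=h_k(Q)-2t$ as before. Thus
\[
A^L_{a(k)}(\s)=\bigoplus_m C_*(S_m),\qquad
S_m=\{h_k\ge m\}\cap\{h'_k\ge m\}.
\]
The complex $S_m$ is nonempty exactly when $m\le\mu(k)$, and $U$ acts by
inclusions. It therefore suffices to show that $S_m$ is empty or acyclic.

Put $P=\{h_k\ge m\}$ and $P'=\{h'_k\ge m\}$. Let $P_\pm$ and $P'_\pm$ be their
intersections with the half-spaces $\pm x_w\ge0$. Since $h'_k-h_k=2x_w$, the
complexes $P$ and $P'$ meet the hyperplane $x_w=0$ in the same complex $N$,
and
\[
P_+\subset P'_+,\qquad P'_-\subset P_-,\qquad S_m=P_+\cup_N P'_-.
\]
Up to additive constants, $h'_k$ is $h_{k+2\omega}$, and the restriction of
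$h_k$ to the hyperplane is the function associated with the restriction of
$k$ to the rational forest $G-w$. So each of $P$, $P'$ and $N$ is empty or
acyclic, by Theorem~\ref{thm:nemethi}.

If $N\neq\emptyset$, all three are acyclic. By the Mayer--Vietoris sequence,
reduced homology is additive under gluing along $N$. Applied to
$P=P_+\cup_NP_-$ and $P'=P'_+\cup_NP'_-$, this shows that $P_+$ and $P'_-$ are
acyclic. Applied once more, it shows that $S_m$ is acyclic.

If $N=\emptyset$, then by connectedness each of $P$ and $P'$ lies on one side
of the hyperplane. If $P_+\ne\emptyset$, then $P'_-\subset P_-=\emptyset$ and
$S_m=P$. Otherwise $S_m=P'_-$, which is either $P'$ or empty.
\end{proof}

\subsection{The connected sum formula}\label{ss:sumlattice}
If $G$ is a disjoint union of $G_1$ and $G_2$, then its cubes are the products
$Q_1\times Q_2$, and the quantities $h_k(Q)$, $h'_k(Q)$ and $a(k)$ are
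additive. By \eqref{eq:complex}, the filtered complex of $\Gamma_{v_0}$ is
the tensor product of those of the subgraphs spanned by $G_1\cup\{v_0\}$ and
$G_2\cup\{v_0\}$. This was observed in \cite[Section 4]{OSSknots}.

\section{Comparing the two theories}
\label{sec:compare}

We first show that Heegaard Floer theory produces the same number $\mu(k)$.

\begin{prop}\label{prop:floer}
Suppose that $G$ is a rational tree and $v_0$ is a leaf attached to $w$. If
$k$ induces $\s$, then $a(k)$ lies in the Alexander coset of $\CF^-(Y_G,\s)$,
and $H_*(A_{a(k)}(\s))\cong\F[U]_{(\mu(k))}$.
\end{prop}

\begin{proof}
Blow up the edge at $v_0$ a total of $p$ times. This does not change
$(Y_G,K_{v_0})$, and it replaces $X_G$ by the plumbing
$\widetilde X=X_G\#p\,\overline{\mathbb{CP}}{}^2$. If $e_1,\dots,e_p$ are the
exceptional classes, the framed vertices are now the old vertices $v\neq w$
together with the chain
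\[
w-e_1,\quad e_1-e_2,\quad\dots,\quad e_{p-1}-e_p,\quad e_p,
\]
and $v_0$ is attached to $e_p$. Let $G'$ be the tree formed by all framed
vertices except $e_p$, and let $L'$ be its lattice. Then
$\widetilde X=X_{G'}\cup W$, where the cobordism $W$ from $Y_{G'}$ to $Y_G$ is
given by the 2-handle of $e_p$. The knot $K_{v_0}$ is a meridian of the
attaching circle of this handle, so it bounds the cocore $D$. We are thus in
the situation of Theorem~\ref{thm:large}. The class of $D$ pairs to $1$ with
$e_p$ and to $0$ with the vertices of $G'$, whence
\[
D=\omega-\sum_je_j,\qquad D^2=\omega^2-p.
\]
Write the elements of $H_2(\widetilde X;\Z)$ as $\xi=x+\sum_jy_je_j$ with
$x\in L$ and $y_j\in\Z$. Then
\[
L'=D^\perp=\Bigl\{\xi\Bigm|\sum_jy_j=-x_w\Bigr\}.
\]

We claim that $G'$ is rational. The canonical class of $\widetilde X$ is
$\kappa+\sum e_j$, so $\chi(\xi)=\chi(x)+\frac12\sum y_j(y_j+1)$, and every
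term of the last sum is nonnegative. Let $\xi>0$ in $L'$. Then either $x>0$,
and $\chi(x)\ge1$; or $x=0$, and some $y_j$ is positive because $\sum y_j=0$.
In both cases $\chi(\xi)\ge1$, as claimed.

Let $\uu$ be the restriction to $W$ of the spin$^c$ structure on
$\widetilde X$ with first Chern class $\tilde k=k+\sum e_j$. Then
$\uu|_{Y_G}=\s$, and for every $p$
\[
i(\uu)=-\tfrac12\bigl((k\cdot\omega+p)+(\omega^2-p)\bigr)=a(k).
\]
This proves the first assertion. Let $k'$ be the restriction of $\tilde k$ to
$X_{G'}$, so that $\tilde k=k'+c_1(\uu)$ is an orthogonal decomposition over
$\Q$. Take $p$ large and apply Theorem~\ref{thm:large}, followed by
Theorem~\ref{thm:nemethi} for the tree $G'$, which has $n+p-1$ vertices. We
get $H_*(A_{a(k)}(\s))\cong\F[U]_{(d)}$, where
\begin{align*}
d&=\max_{\xi\in L'}\frac{(k'+2\xi)^2+n+p-1}{4}+\frac{c_1(\uu)^2+1}{4}
=\max_{\xi\in L'}\frac{(\tilde k+2\xi)^2+n+p}{4}\\
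&=\max\Bigl\{h_k(x)-\sum_jy_j(y_j+1)\Bigm|
x\in L,\ y\in\Z^p,\ \sum_jy_j=-x_w\Bigr\}.
\end{align*}
Since $y_j(y_j+1)\ge2\max\{0,y_j\}$, the constraint gives
\[
\sum_jy_j(y_j+1)\ge2\max\{0,-x_w\}.
\]
If $|x_w|\le p$, equality is attained by taking $|x_w|$ of the $y_j$ equal to
$-\operatorname{sign}(x_w)$ and the others equal to zero. Hence $d=\mu(k)$ as
soon as $p\ge|x_w|$ for one $x$ realizing the maximum in \eqref{eq:mu}.
\end{proof}

It remains to see that these groups determine the filtered complex.

\begin{prop}\label{prop:algebra}
Let $C$ and $C'$ be filtered complexes with the same Alexander coset and with
levels $A_i$ and $A'_i$, and let $C$ have finite rank. Suppose that for every
$i$ there is a number $d_i$ with
$H_*(A_i)\cong H_*(A'_i)\cong\F[U]_{(d_i)}$. Then there is a filtered chain
homotopy equivalence $C\simeq C'$ preserving the Maslov grading.
\end{prop}

\begin{proof}
Let $R=\F[\phi,\psi]$. Make $\mathcal C=\bigoplus_iA_i$ into a complex of
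$R$-modules by letting $\psi\colon A_i\to A_{i+1}$ be the inclusion and
$\phi\colon A_i\to A_{i-1}$ be multiplication by $U$. It is bigraded by the
Maslov grading and $i$. It is free over $R$ on the basis elements
$b\in A_{A(b)}$ of $C$, since the elements
$\phi^t\psi^rb=U^tb\in A_{A(b)-t+r}$ with $t,r\ge0$ form an $\F$-basis. Define
$\mathcal C'$ in the same way. An $R$-linear map
$\mathcal C\to\mathcal C'$ preserving $i$ is the same thing as a filtered
$\F[U]$-linear map $C\to C'$. So it is enough to find a bigraded homotopy
equivalence $\mathcal C\simeq\mathcal C'$ over $R$.

Let $H$ and $H'$ be the homologies of $\mathcal C$ and $\mathcal C'$. On both
of them $\phi\psi=U$ is injective, hence so are $\phi$ and $\psi$. Moreover
$H$ and $H'$ are nonzero in the same bidegrees, and each such bidegree
contains a single nonzero element. Matching these elements is therefore an
isomorphism $H\cong H'$ of bigraded $R$-modules. The module $H$ is finitely
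generated, and it is torsion-free because it is bigraded and monomials act
injectively. Hence it embeds in a free $R$-module $F$.

By Hilbert's syzygy theorem $R$ has global dimension two. So the kernel of any
homomorphism between projective $R$-modules, finitely generated or not, is
projective. This applies first to the cycles
$\mathcal Z=\ker(\partial\colon\mathcal C\to\mathcal C)$, and then to the
boundaries $\mathcal B=\ker(\mathcal Z\to H\subset F)$. Both are then also
projective as bigraded modules, as one sees by taking homogeneous components
of lifts. In particular $\partial\colon\mathcal C\to\mathcal B$ has a
homogeneous section $\sigma$, and
$\mathcal C=\sigma(\mathcal B)\oplus\mathcal Z$ is itself a projective
resolution
\[
0\longrightarrow\sigma(\mathcal B)\xrightarrow{\ \partial\ }\mathcal Z
\longrightarrow H\longrightarrow0 .
\]
Likewise $\mathcal C'$ is a projective resolution of $H'\cong H$. Any two
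bigraded projective resolutions of one module are bigraded homotopy
equivalent, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_1,\dots,G_r$ be the components of $G$. The pair $(Y_G,K_{v_0})$ is the
connected sum of the pairs defined by the subgraphs spanned by
$G_j\cup\{v_0\}$. Tensor products preserve filtered chain homotopy
equivalences, so by Subsections~\ref{ss:sumhf} and~\ref{ss:sumlattice} we may
assume that $G$ is connected or empty. As $\Gamma_{v_0}$ has no cycles, $v_0$
is then a leaf or an isolated vertex. In either case we check the hypothesis
of Proposition~\ref{prop:algebra} for $C=\CF^-(Y_G,\s)$ and
$C'=\LCF^-(G,\s)$.

If $v_0$ is a leaf attached to $w$, then $a(k+2w)=a(k)-1$. So as $k$ runs
through the characteristic vectors inducing $\s$, the number $a(k)$ runs
through the whole Alexander coset of $C'$. The hypothesis is now given by
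Propositions~\ref{prop:lattice} and~\ref{prop:floer}.

If $v_0$ is isolated, then $\omega=0$ and $K_{v_0}$ is an unknot, which has a
Heegaard diagram with both basepoints in one region. In both theories $A$
then vanishes on all generators, and the level $i\in\Z$ is $U^{\max\{0,-i\}}$
times the whole complex. The hypothesis is given by
Theorem~\ref{thm:nemethi}.

Finally, filtered $\F[U]$-linear maps and homotopies extend to doubly
filtered ones when $U$ is inverted, which gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin}
M. Artin, \emph{On isolated rational singularities of surfaces},
Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{BLZ}
M. Borodzik, B. Liu and I. Zemke, \emph{Lattice homology, formality, and
plumbed L-space links}, arXiv:2210.15792.

\bibitem{GN}
E. Gorsky and A. N\'emethi, \emph{Links of plane curve singularities are
L-space links}, Algebr. Geom. Topol. \textbf{16} (2016); arXiv:1403.3143.

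\bibitem{Greene}
J. Greene, \emph{L-space surgeries, genus bounds, and the cabling
conjecture}, J. Differential Geom. \textbf{100} (2015), 491--506.

\bibitem{HL}
M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology},
Quantum Topol. \textbf{15} (2024); arXiv:1901.02488.

\bibitem{HSZ}
K. Hendricks, M. Stoffregen and I. Zemke, \emph{Link Floer homology,
nonformality, and the Borromean rings}, arXiv:2608.25295.

\bibitem{Nar}
A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite
plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem{Nlattice}
A. N\'emethi, \emph{Lattice cohomology of normal surface singularities},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 507--543.

\bibitem{NC}
S. Niemi-Colvin, \emph{Invariance and naturality of knot lattice homology and
homotopy}, arXiv:2202.08941.

\bibitem{OSSknots}
P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Knots in lattice homology},
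Comment. Math. Helv. \textbf{89} (2014); arXiv:1208.2617.

\bibitem{OSS}
P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Knot lattice homology in
$L$-spaces}, arXiv:1207.3889.

\bibitem{OSzknot}
P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants},
Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{OSzlens}
P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space
surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem{OSzrat}
P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational
surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem{Raoux}
K. Raoux, \emph{$\tau$-invariants for knots in rational homology spheres},
Algebr. Geom. Topol. \textbf{20} (2020); arXiv:1611.09415.

\bibitem{Ras}
J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis,
Harvard University, 2003; arXiv:math/0306378.

\bibitem{Zemke}
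I. Zemke, \emph{The equivalence of lattice and Heegaard Floer homology},
Duke Math. J. \textbf{174} (2025).

\end{thebibliography}

\end{document}
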